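\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\frac12}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\msb}{\operatorname{msb}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{On the Cost of the Hybrid Argument in Black-Box PRG Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A black-box construction of a pseudorandom generator $G:\B^r\to\B^m$ from a hard function $f:\B^\ell\to\B$ is proved correct by a reduction that computes $f$ from $a$ bits of advice and $q$ queries to a distinguisher. The generator is weaker than $f$ by a factor of $q$. Proofs based on the hybrid argument have $q\ge m^{\Omega(1)}$, and Shaltiel and Viola (ITCS 2022) asked whether this loss is inherent. We show that the answer depends on how the construction reads $f$.
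\begin{itemize}
\item The loss is inherent for every construction that is stable under noise on the truth table. For example, suppose that $f$ is mildly hard on average, $r\le m/4$, and each output bit has average sensitivity $s$ as a function of $f$. Then $q=\Omega(m^2/\log^2 s)$ whenever $a\ll 2^\ell/(sm)$, and $q=\Omega(m)$ all the way up to $a\ll 2^\ell/s$. This holds for adaptive, nonuniform reductions. It shows that the XOR lemma followed by the Nisan-Wigderson generator is essentially optimal among such constructions.

\item In general the loss can be reduced exponentially. For every constant $\gamma>0$ and every $m\le 2^{(1-\gamma)\ell}$, we give a construction from worst-case hardness whose reduction makes only $\poly(\ell)$ queries. For $m=2^{(1-\gamma)\ell}$ the seed length is $(1+O(\gamma))\ell$ and the advice length is $2^{(1-\gamma/3)\ell}$.
\end{itemize}
The two phenomena are separated by a sharp threshold. If the generator reads $Q$ entries of $f$ per seed, then the required number of queries drops from $\Omega(m-r)$ to one as $Q\cdot a$ passes $2^{(1\pm o(1))\ell}\cdot(m-r)$.
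\end{abstract}

\section{Introduction}

\subsection{Background}

The hardness vs.\ randomness program \cite{BM,Yao,NW,IW,STV,SU,Uma} turns a function that small circuits cannot compute into a generator that small circuits cannot tell from random.

\begin{definition}[PRGs]
A function $D:\B^m\to\B$ \textsf{$\eps$-distinguishes} $G:\B^r\to\B^m$ if
\[ |\Pr[D(G(U_r))=1]-\Pr[D(U_m)=1]|>\eps. \]
We call $G$ an \textsf{$\eps$-PRG} for a class of functions if no member of the class $\eps$-distinguishes it. Unless stated otherwise, $\eps=1/10$.
\end{definition}

\paragraph{The loss in the tradeoff.}
The classical proofs use the hybrid argument \cite{Yao,GM} to convert a distinguisher into a predictor with advantage $\eps/m$. They then run the predictor about $m^2/\eps^2$ times to obtain constant advantage. Hardness against size $S$ thus yields pseudorandomness only against size about $S/m^2$. This is harmless for proving BPP=P, but it is a central obstacle to fast derandomization.

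\paragraph{Ways around the loss.}
Doron, Moshkovitz, Oh and Zuckerman \cite{DMOZ} avoid the loss by assuming hardness against randomized nondeterministic circuits. Chen and Tell \cite{CT} avoid it by also assuming one-way functions. Recent work \cite{DMOZ26} improves the tradeoff for a restricted class of ``insensitive'' algorithms. Fefferman, Shaltiel, Umans and Viola \cite{FSUV} avoid the loss, with small stretch, when the hard function has a special property called \emph{resamplability}.

\paragraph{Goals of this paper.}
We want to determine when the loss is necessary for proofs that work with an arbitrary hard function and an arbitrary distinguisher.

\subsection{Black-box proofs}

We work in the model of Shaltiel and Viola \cite{SV}. Throughout, $N=2^\ell$, and a function on $\ell$ bits is identified with its truth table in $\B^N$.

\begin{definition}[Black-box proofs]
A \textsf{black-box $(\rho,\eps)$-proof} with parameters $\ell,r,m,a,q$ consists of:
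\begin{itemize}
\item A map $\Con$ that assigns to each $f:\B^\ell\to\B$ a function $\Con_f:\B^r\to\B^m$.
\item A deterministic oracle procedure $\Red^{(\cdot)}(x,\alpha)$ that makes at most $q$ queries.
\end{itemize}
Whenever $D$ $\eps$-distinguishes $\Con_f$, there must be an advice string $\alpha\in\B^a$ such that $\Red^D(x,\alpha)=f(x)$ for at least a $\rho$ fraction of $x\in\B^\ell$. When $\eps=1/10$ we speak of a \textsf{black-box $\rho$-proof}.
\end{definition}

The case $\rho=1$ corresponds to worst-case hardness. A $\rho$-proof is also a $\rho'$-proof for every $\rho'<\rho$. The queries may be adaptive, the advice may depend on both $f$ and $D$, and neither $\Con$ nor $\Red$ has to be efficient.

\subsubsection{Black-box proofs and the hybrid argument}

A distinguisher of size $S$ yields a circuit for $f$ of size at least about $qS+a$. So $q$ measures the hardness loss. Shaltiel and Viola raised the following questions.

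\begin{question}[{\cite[Section 6]{SV}}]\label{q:lower}
Must a black-box proof have $q\ge m$, or even $q\ge m^2$? Can one at least rule out $q=1$ when $\eps$ and $\rho-\half$ are constants?
\end{question}

\begin{question}[{\cite[Open Problem 1.9]{SV}}]\label{q:upper}
Is there a black-box $1$-proof for the ``extreme high-end'', that is, with $m=N^{1-o(1)}$, $r=(1+o(1))\ell$, $a=m^{1+o(1)}$ and $q=m^{o(1)}$?
\end{question}

\paragraph{Earlier lower bounds.}
Grinberg, Shaltiel and Viola \cite{GSV}, building on \cite{SV10}, proved $q=\Omega(\ell/\eps^2)$ for $\rho=1$ and $a\le N^\nu$, where $\nu>0$ is a small constant. This bound does not grow with $m$. The lower bounds of \cite{SV10,GSV,SV} that do grow with $m$ concern hardness amplification to $\half+\frac1m$. They therefore apply only to proofs that pass through such a step.

\subsection{Our Results}

We show that the answer to Question \ref{q:lower} is essentially yes for a broad class of constructions, and no in general. The answer to Question \ref{q:upper} is yes. Table \ref{table} gives a summary.

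\begin{table}[ht]
\centering\small
\caption{Number of queries in black-box proofs, for $\eps=1/10$ and $m\ge\ell^2$.}\label{table}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Result & $\rho$ & Construction & Advice & Bound\\
\hline\hline
\cite{GSV} & $1$ & any & $a\le N^\nu$ & $q=\Omega(\ell)$\\
Thm \ref{thm:lower} & $0.51$ & sensitivity $s$, $r\le m/4$ & $a\le\nu N/(sm)$ & $q=\Omega(m^2/\log^2 s)$\\
Thm \ref{thm:lower} & $0.51$ & sensitivity $s$, $r\le m/4$ & $a\le\nu N/s$ & $q=\Omega(m)$\\
\hline
\cite{NW,Imp,KS} & $0.51$ & sensitivity $O(\log m)$ & $\poly(m)$ & $q=O(m^2)$\\
Thm \ref{thm:upper} & $1$ & $r=\ell+O(\log(N/m))$ & $N^{2/3}m^{1/3}$ & $q=\poly(\ell)$\\
Thm \ref{thm:threshold} & $0.55$ & $m-r\ge m/\poly(\ell)$ & $mN^\gamma$ & $q=1$\\
\hline
\end{tabular}
\end{table}

\subsubsection{The loss is necessary for stable constructions}

The \emph{average sensitivity} of a Boolean function is the expected number of input bits whose flip changes its value, on a uniform input. Say that $\Con$ has \textsf{sensitivity} $s$ if every output bit $\Con_f(y)_i$, viewed as a function of $f\in\B^N$, has average sensitivity at most $s$.

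\begin{theorem}[Lower bound]\label{thm:lower}
There is a constant $\nu>0$ such that the following holds. Let $(\Con,\Red)$ be a black-box $0.51$-proof with $m\ge 24$ and $r\le m/4$, in which $\Con$ has sensitivity $s\ge2$. If $1\le a\le\nu N/s$, then
\[ q\ \ge\ \nu\cdot\min\left\{\frac{m^2}{\log^2 s},\ \frac{mN}{sa}\right\}. \]
\end{theorem}

The hypothesis holds if each output bit is computed with $s$ adaptive queries to $f$. It also holds, with $s=\tau^{O(1)}$, if each output bit is computed by an oracle machine with $O(1)$ alternations in time $\tau$ \cite{Bop}. The general version, Theorem \ref{thm:general}, only asks that a noisy copy of $f$ be enough to compress the generator's output.

\paragraph{Our interpretation.}
Theorem \ref{thm:lower} makes no assumption on how the reduction works. The XOR lemma followed by the Nisan-Wigderson generator has $s=O(\log m)$ and $q=O(m^2)$ \cite{NW,Imp,KS}. Hence, when the advice is short, the bound is tight up to a factor of $O((\log\log m)^2)$.

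The theorem concerns the step from mild average-case hardness to pseudorandomness, which is where the hybrid argument is used. A construction that starts from worst-case hardness cannot have such low sensitivity \cite{Vio}, and Theorem \ref{thm:upper} below shows that the bound fails for such constructions.

\paragraph{Technique.}
We use a random distinguisher. Its probability of accepting $z$ decreases linearly with the number of bits needed to describe $z$ given a noisy copy of $f$. This number differs by $\Omega(m)$ between pseudorandom and uniform strings, but it changes by only $O(\log s)$ when one entry of $f$ is flipped. Each answer is therefore a coin whose bias depends on $f(x)$ by about $(\log s)/m$.

The difficulty is the advice, which may be much longer than $m$. It could, for instance, contain a syndrome of $f$ that rules out every nearby function. We handle this by erasing a random set $X$ of $O(a)$ entries at once. We show that the erasure changes the acceptance probabilities very little in mean square. A change of measure then shows that a reduction with few queries predicts $f$ on $X$ with probability too small to survive a union bound over the advice.

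Several ingredients have precedents. Random oracles of small bias are used in \cite{SV10,GSV}, and noise sensitivity of constructions is used in \cite{Vio}. Passing to a random subset follows the approach of \cite{IK} to concentration, which has been used to handle advice in other settings \cite{CGLQ}. Our mean square estimate resembles the entropy proof of Chang's inequality \cite{IMR}.

\subsubsection{Polylogarithmically many queries suffice in general}

\begin{theorem}[Upper bound]\label{thm:upper}
For every constant $\gamma\in(0,1)$ there is a constant $C$ such that the following holds for all large $\ell$ and all $m\le N^{1-\gamma}$. There is a black-box $1$-proof with
\[ q\le\ell^{C},\qquad r=\ell+O(\log(N/m)),\qquad a\le N^{2/3}m^{1/3}. \]
The constant in the $O(\cdot)$ is absolute, and $\Con_f$ is computable from $f$ in time $\poly(N)$.
\end{theorem}

For $m=N^{1-\gamma}$ this gives $r=(1+O(\gamma))\ell$ and $a\le N^{1-\gamma/3}$. Letting $\gamma$ tend to zero slowly answers Question \ref{q:upper}.

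Theorem \ref{thm:upper} does not bound the reduction's running time. For $m$ close to $N$, the reduction does about $m^2$ work of its own. We therefore make no claim about \cite[Open Problem 1.5]{SV}, which asks for extreme high-end PRGs against circuits. For shorter outputs the reduction is a small circuit, and the loss in circuit size becomes polylogarithmic.

\begin{corollary}\label{cor:circuits}
Let $\gamma\in(0,\half)$ be a constant and let $\ell$ be large. Suppose that $f:\B^\ell\to\B$ has no circuits of size $S\ge N^{1/2+\gamma}$. Then there is a PRG for circuits of size $S/\poly(\ell)$ with seed length $O(\ell)$ and $2^{\Omega(\ell)}$ output bits, computable from $f$ in time $\poly(N)$.
\end{corollary}

\paragraph{Technique.}
We show that with advice, \emph{every} function has a form of resamplability. We build a function $g(x,P)$, where $P$ has $\poly(\ell)$ bits, such that
\[ g(x,P+A_x)=g(x,P)\oplus f(x) \]
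for suitable shifts $A_x$. For each fixed $P$, the function $g(\cdot,P)$ has a short description.

The reduction stores these descriptions for many random $P_i$, shifts a random half of the $P_i$ by $A_x$, and corrects the values using one guess for $f(x)$. A right guess produces a sample of the generator. A wrong guess makes \emph{all} the new bits uniform at once. This extends a random string by a $1/\poly(\ell)$ fraction of its length, and $\poly(\ell)$ such steps reach length $m$.

The guessing step follows Impagliazzo and Naor \cite{IN} and \cite{FSUV}. The function $g$ is a variant of the two-server private information retrieval scheme of Dvir and Gopi \cite{DG}, which builds on \cite{BBR,Gro,Efr}; see also the simplifications in \cite{LVW,ABL}. We use it with very unbalanced parameters, and include a direct proof.

\subsubsection{A threshold between the two behaviors}

Say that $\Con$ \textsf{reads $Q$ entries} if for every seed $y$, the whole string $\Con_f(y)$ can be computed with $Q$ adaptive queries to $f$.

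\begin{theorem}[Threshold]\label{thm:threshold}
There is a constant $\nu>0$ such that the following hold for every constant $\gamma>0$ and all large $\ell$.
\begin{enumerate}
\item Consider a black-box $0.51$-proof that reads $Q$ entries, with $m\le Q\le N$, $m-r\ge\ell^2$ and $a\ge1$. If $Qa\le\nu N(m-r)/\ell$, then $q\ge\nu(m-r)$.
\item For every $B\ge1$ and every power of two $2\le Q\le N$, there is a black-box $0.55$-proof that reads $Q$ entries and has $m-r=B$, $m\le B\cdot\poly(\ell)$, $Qa\le N^{1+\gamma}(m-r)$ and $q=1$.
\end{enumerate}
\end{theorem}

Taking $Q=N$ in the second item gives $a\le mN^\gamma$. So for general constructions the answer to Question \ref{q:lower} is negative even when the advice is short. Lemma \ref{lem:code} extends this to $\rho=1$, with $\poly(\ell)$ queries.

\subsection{Organization of this paper}
Section \ref{sec:prelim} lists the tools that we use. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:upper} gives the constructions. These two sections can be read independently. Section \ref{sec:open} states some open problems.

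\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base two logarithm, $\dist$ for (absolute) Hamming distance, and $U_n^\delta$ for $n$ independent bits that each equal one with probability $\delta$. We abbreviate $U_n^{1/2}$ as $U_n$.

\paragraph{Variance and divergence.}
We use the following standard facts (see \cite{BLM}). Let $X$ be a random subset of a finite set that contains each element independently with probability $p$. By the Efron-Stein inequality, every real function $\Phi$ satisfies
\begin{equation}\label{eq:ES}
\Var[\Phi(X)]\le p\cdot\E\Big[\sum_{v\notin X}\big(\Phi(X\cup\{v\})-\Phi(X)\big)^2\Big].
\end{equation}
Let $\pi$ be a product distribution on $\B^N$, and let $\pi^*$ be $\pi$ conditioned on an event of probability $M>0$. Relative entropy (in nats) is superadditive with respect to a product measure, and it dominates $\sum_\omega(\sqrt{\pi^*_v(\omega)}-\sqrt{\pi_v(\omega)})^2$ on each coordinate $v$. Hence the marginals satisfy
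\begin{equation}\label{eq:KL}
\sum_{v}\sum_{\omega\in\B}\Big(\sqrt{\pi^*_v(\omega)}-\sqrt{\pi_v(\omega)}\Big)^2\le\KL(\pi^*\|\pi)=\ln(1/M).
\end{equation}

\paragraph{Designs.}
\begin{lemma}[\cite{NW,Tre}]\label{lem:design}
If $u\ge1$ and $\log T\le u\le b$, there are sets $S_1,\dots,S_T\subseteq[d]$ of size $b$, with $d=O(b^2/u)$, whose pairwise intersections have size at most $u$. They can be found in time $\poly(T,2^d)$.
\end{lemma}

\paragraph{Local list-decoding.}
The following is the polynomial reconstruction theorem of Sudan, Trevisan and Vadhan, after amplifying the decoder and fixing its coins.

\begin{theorem}[{\cite[Section 4]{STV}}]\label{thm:STV}
There is a constant $c_0$ such that the following holds. Let $H:\F^v\to\F$ agree with a polynomial of total degree at most $e$ on a fraction $\theta>c_0\sqrt{e/|\F|}$ of the points. Then the polynomial is computed everywhere by an $H$-oracle circuit of size $\poly(v,e,\log|\F|,1/\theta)$.
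\end{theorem}

We need its standard consequence for binary codes of nearly linear length.

\begin{lemma}\label{lem:code}
For all constants $\gamma,c>0$ and all large $\ell$, there are $\ell'\in[\ell,(1+\gamma)\ell]$ and a map from $f:\B^\ell\to\B$ to $F:\B^{\ell'}\to\B$, computable in time $\poly(N)$, with the following property. If $C$ agrees with $F$ on at least a $\half+\ell^{-c}$ fraction of the inputs, then $f$ is computed by a $C$-oracle circuit of size $\poly(\ell)$.
\end{lemma}

\begin{proof}
Let $\eta=\ell^{-c}$, $k_0=\lceil\frac{2(6c+3)}{\gamma}\log\ell\rceil$, $k_1=k_0+\lceil(6c+2)\log\ell\rceil$ and $v=\lceil\ell/k_0\rceil$. Let $\F$ be the field of size $2^{k_1}=\poly(\ell)$. Embed $\B^\ell$ in a grid of side $2^{k_0}$ in $\F^v$, and extend $f$ to a polynomial $\hat f$ of total degree at most $e=\ell2^{k_0}$. Define $F(\xi,\sigma)=\langle\hat f(\xi),\sigma\rangle \bmod 2$ for $\xi\in\F^v$ and $\sigma\in\B^{k_1}$. Then $\ell'=(v+1)k_1\le(1+\gamma)\ell$.

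For at least an $\eta/2$ fraction of $\xi$, the function $C(\xi,\cdot)$ has agreement at least $\half+\frac\eta2$ with $F(\xi,\cdot)$. By Parseval's identity, at most $1/\eta^2$ linear functions have this agreement with $C(\xi,\cdot)$. Let $H_i(\xi)$ be the $i$th of them (or zero if there is none), viewed as an element of $\F$. Each $H_i$ has a $C$-oracle circuit of size $\poly(\ell)$, and some $H_i$ agrees with $\hat f$ on an $\eta^3/2$ fraction of the points. As $e/|\F|\le\eta^6/\ell$, Theorem \ref{thm:STV} applies.
\end{proof}

\section{Limitations on stable constructions}\label{sec:lower}

\subsection{A general statement of Theorem \ref{thm:lower}}

\begin{definition}[Stable constructions]
$\Con$ is \textsf{$(\delta,\Delta)$-stable} if one can assign to each $g\in\B^N$ a set $L(g)\subseteq\B^m$ of size at most $2^{m-\Delta}$ so that
\[ \Pr_{f\leftarrow U_N,\ e\leftarrow U_N^\delta,\ y\leftarrow U_r}\big[\Con_f(y)\in L(f\oplus e)\big]\ge 0.9 . \]
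\end{definition}

In words, a $\delta$-noisy copy of $f$ usually saves $\Delta$ bits in describing the output.

\begin{theorem}\label{thm:general}
There is a constant $c>0$ such that the following holds. Let $(\Con,\Red)$ be a black-box $(\half+\eta,\eps)$-proof with $\eta>0$ and $0<\eps\le1/10$. Suppose that $\Con$ is $(\delta,\Delta)$-stable with $0<\delta\le\half$ and $\Delta\ge6$. Let $a'=a+\log(1/\eps)$. If $a'\le\eta^2\delta N/2$, then
\[ q\ \ge\ c\cdot\frac{\eta^2}{\eps^2}\cdot\min\left\{\frac{\Delta^2}{\log^2(1/\delta)},\ \Delta\cdot\frac{\eta^2\delta N}{a'}\right\}. \]
\end{theorem}

\paragraph{A discussion of the parameters.}
The theorem applies for every $\eta$. For $a'\le\eta^2\delta N/\Delta$, it says that a single-query reduction must have $\eta=O(\eps\log(1/\delta)/\Delta)$. The Nisan-Wigderson reduction makes one query and achieves $\eta=\eps/m$. So the hardness that it requires is optimal for stable constructions, up to the factor $\log(1/\delta)$, when $\Delta=\Omega(m)$.

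\subsection{Which constructions are stable}

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item If $r\le m/4$ and $\Con$ has sensitivity $s\ge1$, then $\Con$ is $(\frac1{100s},\frac m4)$-stable.
\item If $r<m\le Q$ and $\Con$ reads $Q$ entries, then $\Con$ is $\big(\frac{m-r}{20Q\log(Q+1)},\frac{m-r}2\big)$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, let $L(g)$ consist of the strings within distance $m/10$ of an output of $\Con_g$. Then $|L(g)|\le2^{r+0.47m}\le2^{3m/4}$. Apply the flips in $e$ one coordinate at a time. Every intermediate table is uniform and independent of $e$, so a given output bit changes with probability at most $\delta s=1/100$. By Markov's inequality, $\dist(\Con_f(y),\Con_{f\oplus e}(y))\le m/10$ with probability at least $0.9$.

For the second item, let $j=\frac{m-r}{2\log(Q+1)}$. For each seed, fix a decision tree of depth $Q$ that computes the output and repeats no query on any path. Let $L(g)$ consist of the labels of all leaves, in all these trees, whose path disagrees with $g$ on at most $j$ queries. Such a leaf is determined by the seed and by the steps at which it disagrees with $g$. Hence $|L(g)|\le2^r(Q+1)^j=2^{m-(m-r)/2}$. The path followed by $f$ disagrees with $f\oplus e$ on at most $\delta Q=j/10$ queries in expectation. Markov's inequality completes the proof.
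\end{proof}

\paragraph{The lower bounds of the introduction follow from Theorem \ref{thm:general}.}
Take $\eta=0.01$ and $\eps=1/10$, so that $a'\le5a$. The first item of Lemma \ref{lem:stable} gives Theorem \ref{thm:lower}. In the setting of Theorem \ref{thm:threshold}(1), the second item gives $\log(1/\delta)=O(\ell)$ and $a'=O(\nu\delta N)$. For small enough $\nu$, Theorem \ref{thm:general} applies, and both terms of its minimum are $\Omega(m-r)$.

\subsection{Proof of Theorem \ref{thm:general}}

\paragraph{Roadmap.}
We define a random distinguisher, together with a version of it that ignores $f$ on a random set $X$. Claim \ref{clm:distinguishes} shows that the first one distinguishes. Claim \ref{clm:close} shows that the two are close on every query. Claim \ref{clm:moment} shows that the reduction can predict $f$ on $X$ only by detecting the difference between them.

\subsubsection{The distinguisher}

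Set
\[ p=\frac{2a'}{\eta^2N},\qquad\delta'=\frac{\delta-p/2}{1-p},\qquad h=\frac\Delta2\ln2,\qquad\kappa=\ln\frac1\delta . \]
The assumptions give $p\le\delta$, $\delta/2\le\delta'\le\delta$ and $h>1$. Let $X\subseteq\B^\ell$ contain each input independently with probability $p$.

For a table $f$ and a set $X$, let $\pi_{f,X}$ be the following product distribution on tables $g$. If $v\in X$, then $g(v)$ is uniform. Otherwise $g(v)\ne f(v)$ with probability $\delta'$. Since $p/2+(1-p)\delta'=\delta$, choosing $X$ and then $g\leftarrow\pi_{f,X}$ is the same as setting $g=f\oplus e$ for $e\leftarrow U_N^\delta$. For $z\in\B^m$ define
\begin{align*}
M_{f,X}(z)&=\Pr_{g\leftarrow\pi_{f,X}}[z\in L(g)], & \Phi_{f,X}(z)&=\min\Big\{h,\ \ln\frac1{M_{f,X}(z)}\Big\},\\
P_{f,X}(z)&=\half+5\eps\Big(\half-\frac{\Phi_{f,X}(z)}h\Big), & P_f(z)&=\E_X[P_{f,X}(z)],
\end{align*}
where $\ln(1/0)=\infty$. Both $P_{f,X}(z)$ and $P_f(z)$ lie in $[\frac14,\frac34]$. Note that $P_{f,X}$ does not depend on the values of $f$ on $X$.

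\paragraph{The experiment.}
Choose $f$ uniformly. Choose $D:\B^m\to\B$ by setting $D(z)=1$ with probability $P_f(z)$, independently for each $z$. Choose $X$ independently of $(f,D)$.

\begin{claim}\label{clm:distinguishes}
There is $\alpha\in\B^a$ such that the event
\[ \mathcal E=\Big\{\Red^D(x,\alpha)=f(x)\text{ for at least a }\tfrac12+\eta\text{ fraction of }x\Big\} \]
has probability at least $e^{-a'}$.
\end{claim}

\begin{proof}
For every $M\in[0,1]$ we have $\min\{1,\ln(1/M)/h\}\le2(1-M)$. This is clear for $M\le\half$, and otherwise it follows from $\ln(1/M)\le(1-M)/M$. Stability says that $\E[M_{f,X}(\Con_f(U_r))]\ge0.9$. Therefore
\[ \E[\Phi_{f,X}(\Con_f(U_r))]\le h/5. \]
On the other hand, $\E[M_{f,X}(U_m)]\le2^{-\Delta}$ for every $f$ and $X$. So $M_{f,X}(U_m)\le2^{-\Delta/2}=e^{-h}$ with probability at least $1-2^{-\Delta/2}\ge7/8$, and
\[ \E[\Phi_{f,X}(U_m)]\ge7h/8. \]
Let $\mathrm{Adv}=\Pr[D(\Con_f(U_r))=1]-\Pr[D(U_m)=1]$, viewed as a function of $(f,D)$. We obtain $\E[\mathrm{Adv}]\ge5\eps(\frac78-\frac15)\ge3\eps$. As $\mathrm{Adv}\le1$, it exceeds $\eps$ with probability at least $2\eps$. Whenever it does, some advice string works. Hence a fixed one works with probability at least $2\eps2^{-a}\ge e^{-a'}$.
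\end{proof}

\subsubsection{Erasing $X$ barely changes the distinguisher}

Let $\sigma^2=\dfrac{13\kappa^2}{h^2}+\dfrac{8p}{\delta h}$.

\begin{claim}\label{clm:close}
For every $f$, every $z\in\B^m$ and every $x\in\B^\ell$,
\[ \E_X\big[(P_{f,X}(z)-P_f(z))^2\ \big|\ x\in X\big]\le25\eps^2\sigma^2 . \]
\end{claim}

\begin{proof}
Fix $f$ and $z$, and abbreviate $M(X)=M_{f,X}(z)$ and $\Phi(X)=\Phi_{f,X}(z)$. Every $\pi_{f,X}$ has full support. So either $M$ is identically zero, in which case the claim is trivial, or $M$ is always positive.

Fix $X$. Let $\pi^*$ be $\pi_{f,X}$ conditioned on $z\in L(g)$. For $v\notin X$, let $\beta_v=\Pr_{g\leftarrow\pi^*}[g(v)\ne f(v)]$. Adding $v$ to $X$ reweights only coordinate $v$, so
\[ R_v:=\frac{M(X\cup\{v\})}{M(X)}=\frac{\beta_v}{2\delta'}+\frac{1-\beta_v}{2(1-\delta')} . \]
This is a convex combination of two numbers in $[\half,\frac1\delta]$. Therefore
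\begin{equation}\label{eq:lip}
|\Phi(X\cup\{v\})-\Phi(X)|\le|\ln R_v|\le\kappa .
\end{equation}

We also need a bound on the sum of squares. With $t=\beta_v/\delta'$, we have
\[ R_v-1=\frac{t-1}2\cdot\frac{1-2\delta'}{1-\delta'} , \]
so $R_v$ lies between $1$ and $(1+t)/2$. For $t\ge1$ we have $\ln\frac{1+t}2\le\ln t\le2(\sqrt t-1)$. For $t\le1$ we have $\ln\frac2{1+t}\le1-t\le2(1-\sqrt t)$. In both cases
\[ (\ln R_v)^2\le4(\sqrt t-1)^2\le\frac8\delta\big(\sqrt{\beta_v}-\sqrt{\delta'}\big)^2 . \]
By (\ref{eq:KL}), $\sum_{v\notin X}(\ln R_v)^2\le\frac8\delta\ln(1/M(X))$. If $\ln(1/M(X))>h+\kappa$, then $|\ln R_v|\le\kappa$ implies that $\Phi(X)=\Phi(X\cup\{v\})=h$ for every $v$. Thus for every $X$,
\[ \sum_{v\notin X}\big(\Phi(X\cup\{v\})-\Phi(X)\big)^2\le\frac{8(h+\kappa)}\delta . \]

Applying (\ref{eq:ES}) to the elements other than $x$ gives $\Var[\Phi(X)\mid x\in X]\le8p(h+\kappa)/\delta$. By (\ref{eq:lip}), conditioning on $x\in X$ moves the mean of $\Phi(X)$ by at most $\kappa$. Using $p\le\delta$ and $\kappa\ge\ln2$, we conclude that
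\[ \E\big[(\Phi(X)-\E\Phi)^2\mid x\in X\big]\le\kappa^2+\frac{8p(h+\kappa)}\delta\le13\kappa^2+\frac{8ph}\delta=h^2\sigma^2 . \]
The claim follows on multiplying by $(5\eps/h)^2$.
\end{proof}

\subsubsection{A change of measure}

Fix $\alpha$ as in Claim \ref{clm:distinguishes}. Run $\Red^D(x,\alpha)$ for all $x\in X$ in lexicographic order, and let $z_1,z_2,\dots$ be the distinct queries that are made. Define
\[ Y=\sum_{x\in X}(-1)^{\Red^D(x,\alpha)\oplus f(x)},\qquad W=\sum_i\big(P_f(z_i)-P_{f,X}(z_i)\big)^2, \]
and let $Z=2\eta Y-2\eta^2|X|-6W$.

\begin{claim}\label{clm:moment}
$\E[e^{Z/2}]\le1$.
\end{claim}

\begin{proof}
For fixed $X$, the combined execution is a decision tree over $D$. This tree repeats no query and does not depend on $f$. For a leaf $\omega$, let $\mu(\omega)$ be the probability of reaching it when each query $z$ is answered by one with probability $P_f(z)$. Define $\mu'(\omega)$ in the same way using $P_{f,X}$. Both $Y$ and $W$ are functions of $(f,X,\omega)$.

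For $P,P'\in[\frac14,\frac34]$,
\[ \frac{P^2}{P'}+\frac{(1-P)^2}{1-P'}=1+\frac{(P-P')^2}{P'(1-P')}\le e^{6(P-P')^2}. \]
By induction on the depth of the tree, for every $f$ and $X$,
\begin{equation}\label{eq:first}
\sum_\omega\frac{\mu(\omega)^2}{\mu'(\omega)}\,e^{-6W}\le1 .
\end{equation}

Next, fix $X$ and the values of $f$ outside $X$. This fixes $\mu'$. Each leaf $\omega$ determines all the outputs of the reduction on $X$. So for fixed $\omega$, the variable $Y$ is a sum of $|X|$ independent uniform signs. As $\cosh(2\eta)\le e^{2\eta^2}$, we get
\begin{equation}\label{eq:second}
\E_{f,X}\sum_\omega\mu'(\omega)\,e^{2\eta Y-2\eta^2|X|}\le1 .
\end{equation}
Finally, $\E[e^{Z/2}]=\E_{f,X}\sum_\omega\mu(\omega)e^{Z/2}$, and each term here is the geometric mean of the corresponding terms in (\ref{eq:first}) and (\ref{eq:second}). The claim follows from the Cauchy-Schwarz inequality.
\end{proof}

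\paragraph{Putting things together.}
By Jensen's inequality and Claims \ref{clm:moment} and \ref{clm:distinguishes},
\[ \E[Z\mid\mathcal E]\le2\ln\frac1{\Pr[\mathcal E]}\le2a'=\eta^2pN . \]
Now fix any pair $(f,D)$ in $\mathcal E$. The set $X$ is independent of this pair, so $\E_X[Y]\ge2\eta pN$ and $\E_X|X|=pN$. The set $I_x$ of queries made by $\Red^D(x,\alpha)$ has size at most $q$ and does not depend on $X$. Hence Claim \ref{clm:close} gives
\[ \E_X[W]\le\sum_xp\sum_{z\in I_x}\E_X\big[(P_f(z)-P_{f,X}(z))^2\mid x\in X\big]\le25\eps^2\sigma^2\cdot q\cdot pN . \]
It follows that $\E[Z\mid\mathcal E]\ge pN(2\eta^2-150\eps^2\sigma^2q)$. Comparing the two bounds, we obtain
\[ q\ge\frac{\eta^2}{150\,\eps^2\sigma^2},\qquad\text{where}\qquad\sigma^2=O\left(\frac{\log^2(1/\delta)}{\Delta^2}+\frac{a'}{\Delta\,\eta^2\delta N}\right). \]
This proves Theorem \ref{thm:general}.\qed

\section{Black-box proofs with few queries}\label{sec:upper}

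For $n\ge1$ and a power of two $w$, let $t=\lfloor n/w\rfloor$. Let $k$ be the least integer such that $2^k$ does not divide $t!\,w^t$, so that $1\le k\le1+t\log n$. Define
\[ K=k\cdot\sum_{i\le t}\binom ni,\qquad\Lambda=\sum_{i<w}\binom ni . \]

\paragraph{Choosing $w$.}
Suppose that $n\le2\ell$, and let $\gamma>0$ be a constant. Let $w$ be the largest power of two that is at most $\tau\ell$, for a small enough constant $\tau=\tau(\gamma)>0$. Then $t\le4/\tau$, and so for large $\ell$,
\begin{equation}\label{eq:w}
\Lambda\le2^{\gamma\ell}\qquad\text{and}\qquad K\le\ell^{O_\gamma(1)} .
\end{equation}

\subsection{A general statement of Theorem \ref{thm:upper}}

\begin{theorem}\label{thm:onequery}
Let $n,w,K,\Lambda$ be as above. Let $m\ge1$ and $T_0=3K\log(2m)$, and let $u,b$ be integers with $\log T_0\le u\le b$. For every $\eps>0$ there is a black-box $(\half+\frac\eps{2T_0},\eps)$-proof for functions on $b+n$ bits, with output length $m$ and
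\[ q=1,\qquad r=n+O(b^2/u),\qquad a=O\big(2^bm\Lambda+T_02^{u+n}+b^2\big). \]
Apart from its query, the reduction is a circuit of size $\poly(b,n,K)\cdot(a+m2^n)$. The generator is computable from the truth table in time $\poly(2^{r+b},m,K)$.
\end{theorem}

The point is that the advantage is $\eps/(2T_0)$, where $T_0$ is only logarithmic in $m$.

\paragraph{Theorem \ref{thm:upper} follows from Theorem \ref{thm:onequery}.}
Let $\lambda=\log(N/m)\ge\gamma\ell$. Choose $w$ as in (\ref{eq:w}), so that $\Lambda\le2^{\lambda/100}$ for every $n\le2\ell$. Then $T_0\le\ell^{c}/20$ for a constant $c$ that depends only on $\gamma$. Use Lemma \ref{lem:code} with this $c$ to encode $f$ as a function $F$ on $\ell'\le\ell+\lambda/100$ bits. Apply Theorem \ref{thm:onequery} to $F$ with
\[ \eps=1/10,\qquad b=\lfloor\lambda/2\rfloor,\qquad n=\ell'-b,\qquad u=\lceil\lambda/8\rceil . \]
The seed length is $\ell+O(\lambda)$. Given a distinguisher, we obtain a one-query procedure $C$ that has agreement at least $\half+\ell^{-c}$ with $F$. The final reduction runs the oracle circuit of Lemma \ref{lem:code} on $C$, and receives the description of that circuit as additional advice. It makes $\poly(\ell)$ queries. For large $\ell$, the total advice length is at most
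\[ O\big(N2^{-0.49\lambda}+T_0N2^{-0.365\lambda}\big)+\poly(\ell)\le N2^{-\lambda/3}=N^{2/3}m^{1/3}. \]

\paragraph{Corollary \ref{cor:circuits} follows from Theorem \ref{thm:onequery}.}
Argue in the same way, with $\ell'\le(1+\gamma/4)\ell$, $b=\lfloor\ell'/2\rfloor$, $n=\ell'-b$, $u=\lfloor\gamma\ell/4\rfloor$, $m=2^u$ and $\Lambda\le N^{\gamma/4}$. A distinguisher of size $S'$ then yields a circuit for $f$ of size $\poly(\ell)\cdot(S'+N^{1/2+5\gamma/8})$. This is less than $S$ for a suitable $S'=S/\poly(\ell)$.

\subsection{Every function can be resampled with advice}

Let $\mathcal P$ be the additive group of multilinear polynomials in $n$ variables that have degree at most $t$ and coefficients in $\mathbb Z_{2^k}$. Listing coefficients identifies $\mathcal P$ with $\B^K$.

\begin{lemma}\label{lem:resample}
There are elements $A_x\in\mathcal P$ for $x\in\B^n$, and for every $\varphi:\B^n\to\B$ there is a function $g_\varphi:\B^n\times\mathcal P\to\B$, such that:
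\begin{enumerate}
\item $g_\varphi(x,P+A_x)=g_\varphi(x,P)\oplus\varphi(x)$ for all $x$ and $P$.
\item For every $P$, the function $x\mapsto g_\varphi(x,P)$ is a polynomial over $\F_2$ of degree less than $w$. In particular, it can be described with $\Lambda$ bits.
\end{enumerate}
The element $A_x$ is computed from $x$ by a circuit of size $\poly(n,K)$. The value $g_\varphi(x,P)$ is computed from $x$, $P$ and the table of $\varphi$ by a uniform circuit of size $2^n\poly(n,K)$.
\end{lemma}

\begin{proof}
For $x,x'\in\B^n$, let
\[ V_x(x')=\sum_{i<w}\binom{\dist(x,x')}i\bmod2,\qquad A_x(x')=\prod_{i=1}^t\big(\dist(x,x')-iw\big)\bmod2^k . \]
The distance is an affine function of $x'$ with integer coefficients. So after multilinearization, $A_x\in\mathcal P$. We make two observations.
\begin{itemize}
\item By Lucas' theorem, $\binom ji$ is odd exactly when the binary digits of $i$ are dominated by those of $j$. The number of such $i<w$ is a power of two, and it equals one exactly when $w$ divides $j$. Thus $V_x(x')=1$ if and only if $w$ divides $\dist(x,x')$. In particular $V_x(x)=1$, and if $V_x(x')=1$ with $x'\ne x$, then $A_x(x')=0$.
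\item $A_x(x)=\pm t!\,w^t\equiv2^{k-1}\pmod{2^k}$, by the choice of $k$.
\end{itemize}
Let $\msb:\mathbb Z_{2^k}\to\B$ be the most significant bit, and define
\[ g_\varphi(x,P)=\bigoplus_{x'\in\B^n}\varphi(x')\cdot V_x(x')\cdot\msb(P(x')). \]
Replace $P$ by $P+A_x$. By the first observation, no term with $x'\ne x$ changes. By the second, $\msb(P(x))$ is flipped. This proves the first item.

Modulo $2$, the number $\binom{\dist(x,x')}i$ is the $i$th elementary symmetric polynomial in the bits of $x\oplus x'$. So for fixed $x'$, the function $x\mapsto V_x(x')$ has degree less than $w$. This proves the second item. The size bounds follow by evaluating the formulas directly.
\end{proof}

\subsection{Many pseudorandom bits from one query}

Let $F:\B^b\times\B^n\to\B$. For $z\in\B^b$, write $g_z$ for the function $g_\varphi$ with $\varphi=F(z,\cdot)$.

\begin{lemma}\label{lem:step}
Let $E$ be a Boolean function. Suppose that for uniform $z$, $x$ and $\bar P=(P_1,\dots,P_B)\in\mathcal P^B$,
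\[ \Pr\big[E\big(z,x,\bar P,(g_z(x,P_i))_{i\le B}\big)=1\big]-\Pr\big[E(z,x,\bar P,U_B)=1\big]\ge\eps . \]
Then $F$ can be computed on at least a $\half+\frac\eps2$ fraction of its inputs with one query to $E$ and $B(K+1)+1+2^bB\Lambda$ bits of advice. The procedure that does this depends on $F$ and $E$ only through the advice and the query.
\end{lemma}

\begin{proof}
Choose $\bar P\in\mathcal P^B$, bits $c_1,\dots,c_B$ and a guess $\beta\in\B$, all uniformly and independently. On input $(z,x)$, set
\[ P_i'=P_i+c_iA_x,\qquad y_i=g_z(x,P_i)\oplus c_i\beta . \]
Output $\beta$ if $E(z,x,\bar P',(y_i)_{i\le B})=1$, and output $1-\beta$ otherwise.

By the first item of Lemma \ref{lem:resample},
\[ y_i=g_z(x,P_i')\oplus c_i\cdot(\beta\oplus F(z,x)). \]
Given $(z,x,\beta)$, the tuple $\bar P'$ is uniform and independent of $(c_1,\dots,c_B)$. So if $\beta=F(z,x)$, the query is distributed as in the first probability in the statement. If $\beta\ne F(z,x)$, it is distributed as in the second. Each case has probability $\half$, independently of $(z,x)$. Hence the output is correct with probability at least $\half+\frac\eps2$.

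By averaging, we can fix $\bar P$, the $c_i$ and $\beta$. The advice contains these values. It also contains the coefficients of the polynomial $g_z(\cdot,P_i)$ for every $z\in\B^b$ and $i\le B$.
\end{proof}

\paragraph{Theorem \ref{thm:threshold}(2) follows from Lemma \ref{lem:step}.}
Let $n=\log Q$, $b=\ell-n$ and $F=f$, and choose $w$ so that $\Lambda\le N^{\gamma/2}$. On seed $(z,x,\bar P)$, the generator outputs the seed followed by $(g_z(x,P_i))_{i\le B}$. It reads only the $Q$ entries of $f(z,\cdot)$, and $m=\ell+B(K+1)$. Given a distinguisher $D$, apply Lemma \ref{lem:step} with $\eps=1/10$ to $D$ or to its complement, spending one more advice bit to say which. For large $\ell$, the advice length is at most $BN^{1+\gamma}/Q$.

\subsection{Proof of Theorem \ref{thm:onequery}}

We apply Lemma \ref{lem:step} repeatedly. To analyze one step, the reduction must simulate all the later steps. We let each step read a single block $F(z,\cdot)$ of the table, and we choose the blocks with a design. The later steps then need only few blocks, which fit in the advice.

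\paragraph{The construction.}
Let $m_0=0$. As long as $m_{j-1}<m$, let
\[ B_j=\min\big\{m-m_{j-1},\ \max\{1,\lfloor m_{j-1}/K\rfloor\}\big\},\qquad m_j=m_{j-1}+B_j . \]
Let $T$ be the index with $m_T=m$. The length reaches $\min\{K,m\}$ within $K$ steps. After that, every step except the last multiplies it by at least $1+\frac1{2K}$. Hence $T\le K+2K\lceil\log m\rceil\le T_0$.

Take $S_1,\dots,S_T\subseteq[d]$ from Lemma \ref{lem:design}. The seed is a pair $(x,y)\in\B^n\times\B^d$, and we write $z_j=y|_{S_j}$. Let $\sigma_0$ be the empty string. Step $j$ extends $\sigma_{j-1}\in\B^{m_{j-1}}$ to $\sigma_j\in\B^{m_j}$ as follows.
\begin{itemize}
\item If $m_{j-1}<K$, append the bit $F(z_j,x)$.
\item Otherwise, read the first $B_jK$ bits of $\sigma_{j-1}$ as $P_1,\dots,P_{B_j}\in\mathcal P$, and append the bits $g_{z_j}(x,P_1),\dots,g_{z_j}(x,P_{B_j})$.
\end{itemize}
The output is $\sigma_T$.

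\paragraph{The reduction.}
For $0\le j\le T$, let $H_j$ be the distribution obtained by choosing $x$, $y$ and $\sigma_j$ uniformly and independently, and then running steps $j+1,\dots,T$. Then $H_0$ is the output of the generator, and $H_T=U_m$.

Suppose that $D$ $\eps$-distinguishes the generator. After complementing $D$ if necessary, some $j$ satisfies
\[ \Pr[D(H_{j-1})=1]-\Pr[D(H_j)=1]\ge\eps/T . \]
By averaging, we can preserve this inequality while fixing the bits of $y$ outside $S_j$, and the bits of $\sigma_{j-1}$ that step $j$ does not read. Write $z=z_j$. Let $E$ be the following test. It receives $z$, $x$, the unfixed bits of $\sigma_{j-1}$ and the $B_j$ appended bits. It runs steps $j+1,\dots,T$ and applies $D$ to the result.

\begin{claim}\label{clm:simulate}
The test $E$ can be evaluated with one query to $D$ and $O(T2^{u+n}+d+m)$ bits of advice.
\end{claim}

\begin{proof}
For $i>j$, the string $z_i$ is determined by the fixed bits of $y$ and by at most $u$ bits of $z$. So it takes at most $2^u$ values. Step $i$ uses $F$ only through the block $F(z_i,\cdot)$, which has $2^n$ entries. The advice contains these blocks for all $i>j$ and all possible $z_i$. It also contains $j$, the fixed bits, and a bit that says whether $D$ was complemented.
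\end{proof}

If $m_{j-1}\ge K$, then $E$ satisfies the hypothesis of Lemma \ref{lem:step} with $B=B_j\le m/K$ and advantage $\eps/T$. The lemma computes $F$ on a $\half+\frac\eps{2T}$ fraction of the inputs.

If $m_{j-1}<K$, then $E$ distinguishes $(z,x,F(z,x))$ from $(z,x,U_1)$ with advantage $\eps/T$. Choose a uniform bit $\beta$, output $\beta$ if $E(z,x,\beta)=1$, and output $1-\beta$ otherwise. This is correct with probability at least $\half+\frac\eps T$, and the best $\beta$ goes into the advice.

In both cases the reduction makes one query to $D$. The advice lengths in Claim \ref{clm:simulate} and Lemma \ref{lem:step} add up to the stated bound.

It remains to bound the size of the reduction. Selecting and evaluating the stored polynomials, and selecting the stored blocks, takes size $\poly(b,n,K)\cdot a$. The later steps append at most $m$ bits in total, and each one costs $2^n\poly(n,K)$ by Lemma \ref{lem:resample}. The same count, together with Lemma \ref{lem:design}, bounds the running time of the generator. This proves Theorem \ref{thm:onequery}.\qed

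\section{Conclusion and Open Problems}\label{sec:open}

The loss of the hybrid argument is unavoidable for constructions that are stable under noise on the truth table. Constructions that depend on the table more sensitively can reduce it to a polylogarithmic factor. Several questions remain.
\begin{itemize}
\item With $\poly(\ell)$ queries, we obtain either a short seed and advice longer than $\sqrt N$, or short advice and a long seed. Can one have $r=O(\ell)$, $a\le N^{0.1}$, $m=N^{\Omega(1)}$ and $q=\poly(\ell)$ together?
\item In Theorem \ref{thm:lower}, the bound falls from about $m^2$ to $m$ as $a$ grows from $N/(sm)$ to $N/s$. Is this tight?
\item Can the loss in \emph{circuit size} be made polylogarithmic, as in Corollary \ref{cor:circuits}, when $m$ is close to the hardness $S$?
\item Must the reduction for a stable construction be able to compute majority, as is the case for hardness amplification \cite{SV10}?
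\end{itemize}

\end{document}
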